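\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newtheorem{result}{Result}

\begin{document}
\title{On the Decay of $\BC^3/\BZ_n$ in Terms of Orbifolds of $\BC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that chiral tachyon condensation on every abelian orbifold of $\BC^3$, in type 0 and in type II theory, is determined by Hirzebruch-Jung continued fractions of orbifolds of $\BC^2$. For a group of order $n$, the most relevant tachyon is obtained from $O(\log n)$ such fractions, and the stable phase of the gauged linear sigma model from $O(\log^2 n)$. We also prove that, for almost all orbifolds of $\BC^3$, this phase cannot be reached by condensing one tachyon at a time. The sequence of most relevant tachyons leaves at least $(\log n)^{\theta-o(1)}$ decay products, where $\theta=\log 3/\log(3/2)=2.709\ldots$, while the stable phase has at most $(\log n)^{2+o(1)}$.
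\end{abstract}

\section{Introduction}

Non-supersymmetric orbifolds are among the few string backgrounds whose decay can be followed in detail. Their twisted sector tachyons sit at the singularity, and Adams, Polchinski and Silverstein \cite{aps} showed that condensing them smooths it out. When the tachyons are chiral, the process can be studied through the chiral ring \cite{hkmm} or a gauged linear sigma model (GLSM) \cite{vafa}. For $\BC^2/\BZ_n$, one Hirzebruch-Jung continued fraction gives the generators of the ring, the endpoint of the flow, and the number of D-brane charges that move to the Coulomb branch \cite{hkmm,mm}.

For $\BC^3/\BZ_n$, Morrison, Narayan and Plesser \cite{mnp} approximated the flow by condensing the most relevant tachyon and repeating this in each decay product. Morrison and Narayan \cite{mn} studied the GLSM with several tachyons. They found that flips drive it to ``stable'' phases, which in their main example are reached by the sequence of most relevant tachyons. The Coulomb branch was examined in \cite{melp}, and four-folds in \cite{narayan}.

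Sarkar \cite{sarkar} proposed to describe these decays through orbifolds of $\BC^2$. His starting point was the construction of Craw and Reid \cite{cr}, which resolves a supersymmetric orbifold using three continued fractions, one at each corner of the toric diagram. He reproduced several flows in this way. For non-supersymmetric orbifolds, however, the method was offered as book-keeping in examples. Some flows could not be followed, and the type II case was left open. The Craw-Reid algorithm itself breaks down without supersymmetry, as has been noted again recently \cite{iss}.

Our first aim is to turn this proposal into a theorem. The three fractions at the corners can miss even the most relevant tachyon. The remedy is to attach continued fractions to the other points of the diagram as well. We prove that the lines so obtained lead quickly to the most relevant tachyon and include every edge of the type 0 stable phase. One further step gives the type II answers. This holds for all abelian groups, including non-isolated singularities.

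Our second aim is to compare the answer with the stepwise decays used in \cite{sarkar,mnp}. We prove that for almost all orbifolds of $\BC^3$, no sequence of single condensations ends in a stable phase. The sequence of most relevant tachyons leaves too many decay products, by a factor of at least $(\log n)^{0.7}$.

Section 2 fixes our conventions and recalls the GLSM. Section 3 contains the construction, and section 4 applies it to the chiral ring and the Coulomb branch. Stepwise decays are the subject of section 5, and section 6 lists some remaining questions.

The polyhedra that we use are known in number theory as Klein polyhedra. For their statistics and for earlier ways of constructing them, see \cite{ill,aa} and references therein. Integer programming computes them in polynomial time in fixed dimension \cite{chkm}, and we make no claim about running times. The exponent $\theta$ is familiar as an upper bound from Barvinok's decomposition of cones \cite{barv}. To our knowledge, the reduction in section 3, and the lower bound and its consequence in section 5, are new.

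\section{Tachyon Condensation on $\BC^d/\Gamma$}

We collect here the standard material that we need, following \cite{vafa,hkmm,mnp,mn}. Our main interest is $d=3$, but it will be useful to keep $d$ general.

\subsection{The Chiral Ring}

Let $\Gamma\subset U(1)^d$ be a group of order $n$ without reflections, and put
\begin{equation}
N=\{x\in\BR^d:\ (e^{2\pi i x_1},\ldots,e^{2\pi i x_d})\in\Gamma\},
\qquad \sigma=\BR_{\ge0}^d .
\end{equation}
The lattice $N$ contains $\BZ^d$ with index $n$, and lies in $\frac1n\BZ^d$. The unit vectors $e_j$, which we call the corners, are primitive in $N$. The chiral twist fields are the non-zero points of $N$ in $[0,1)^d$. Their R-charges and masses are
\begin{equation}
R(x)=\sum_j x_j,\qquad \frac{\alpha'}{4}M^2=\frac12\,(R-1).
\end{equation}
The generators of the chiral ring are the non-zero points of $\sigma\cap N$ that are not sums of two such points. The rings belonging to the other complex structures correspond to the other orthants, with $R=\sum|x_j|$.

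A type II GSO projection is a homomorphism $\epsilon:N\to\BZ_2$ for which the corners are odd. It keeps the odd points. For odd $n$ it is necessarily $\epsilon(x)=nR(x)\bmod 2$. We call a point of $\sigma\cap N$ \emph{allowed} if it is non-zero (type 0) or odd (type II). The convex hull of the allowed points is the Newton polyhedron, denoted $K_0$ or $K_{II}$, or $K$ for either. It satisfies $K+\sigma=K$. Since it contains the corners, its compact faces lie in the region $R\le1$.

\subsection{The Stable Phase of the GLSM}

Take one chiral field $z_v$ for each allowed point with $R(v)\le 1$, and let the charges $Q^a_v$ span the relations $\sum_vQ_v^a\,v=0$. With the one-loop running included, the D-terms are
\begin{equation}
\sum_vQ^a_v|z_v|^2=\sum_vQ^a_v\,(c_v-t).
\end{equation}
Here the $c_v$ are initial conditions, and $t\to\infty$ in the IR. The solutions are $|z_v|^2=m\cdot v+c_v-t$, with $m\in\BR^d$. The Higgs branch therefore has the moment polyhedron $\{m:\ m\cdot v\ge t-c_v\}$. After division by $t$ this tends to $\{m:\ m\cdot v\ge1\}$, whose normal fan consists of the cones over the compact faces of $K$.

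Thus the divisors that grow in the IR are given by the vertices of $K$, and the decay products by its compact facets. The initial conditions only choose a subdivision of these facets, with cycles of finite size. Accordingly, a \emph{stable phase} is a triangulation of the compact faces of $K$ by allowed points. In type 0, the fan over the faces is the toric canonical model \cite{cls}.

The order of a simplicial cone is the order of its orbifold group. All stable phases have the same total order,
\begin{equation}
\chi=d!\,n\,\mathrm{vol}(\sigma\setminus K). \label{chi}
\end{equation}

We will also need the bound
\begin{equation}
\#\{\mbox{vertices of }K\}\le(\log_2n+2)^{d-1}, \label{vert}
\end{equation}
which follows from an argument of Hayes and Larman \cite{hl}. Sort each of the integers $nv_1,\ldots,nv_{d-1}$ into the classes $\{0\}$, $[1,2)$, $[2,4),\ldots$. Suppose that two vertices $v\ne v'$ share all these classes, with $v_d\ge v_d'$. Then $2v-v'$ lies in $\sigma$ and has the parity of $v'$. It is non-zero, because $2v$ is not a vertex. Hence $v$ is the midpoint of two distinct allowed points, which is impossible.

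\subsection{Condensing a Single Tachyon}

Let $w\in N$ be primitive, with all $|w_j|<1$. Reverse the axes on which $w_j<0$, so that $w$ is chiral. Turning on $w$ alone performs a weighted blow-up. For each $i$ with $w_i\neq0$ it produces a \emph{daughter}: the lattice $N$ written in the basis in which $w$ replaces the $i$th corner. This is again an orbifold without reflections, of order
\begin{equation}
n_i=n|w_i|. \label{daughter}
\end{equation}

\section{Decays of Three-folds from Two-folds}

We now show how to find $K$ from orbifolds of one dimension less.

\subsection{Hirzebruch-Jung Lines from an Arbitrary Point}

Let $w\in\sigma\cap N$ be primitive. For each $i$ with $w_i>0$, project along $w$ onto the hyperplane $x_i=0$:
\begin{equation}
\pi_i(p)=p-\frac{p_i}{w_i}\,w .
\end{equation}
The lattice $\pi_i(N)$ contains $\BZ^{d-1}$ with index $nw_i$, so it defines an orbifold of $\BC^{d-1}$. Geometrically, this is a coordinate patch of the divisor belonging to $w$. Let $H_i$ be the set of generators of the semigroup $\sigma\cap\pi_i(N)$.

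For $d=3$, the set $H_i$ is a Hirzebruch-Jung chain $a_0,\ldots,a_{s+1}$. Its ends are the primitive vectors on the two axes, and
\begin{equation}
a_{j-1}+a_{j+1}=b_ja_j ,
\end{equation}
where $[b_1,\ldots,b_s]$ is the continued fraction of the two-fold \cite{cls}. A corner carries one such fraction, and an interior point carries three.

Since $w$ is primitive, the lattice points projecting to a given $a\in H_i$ differ by integer multiples of $w$. There is therefore a unique $h_a$ with
\begin{equation}
f_a=a-h_aw\in N,\qquad 0<h_a\le1 .
\end{equation}
The \emph{Hirzebruch-Jung line} belonging to $a$ consists of the points
\begin{equation}
w+kf_a=ka+(1-kh_a)\,w,\qquad k=0,1,\ldots,\lfloor 1/h_a\rfloor .
\label{line}
\end{equation}
These are all the lattice points of the ray that lie in $\sigma$, and the ray leaves $\sigma$ at $a/h_a$. They are primitive, because $a$ is primitive in $\pi_i(N)$ and so $w,f_a$ extend to a basis of $N$. We call $w+f_a$ a \emph{neighbour} of $w$, and the last point in (\ref{line}) the \emph{end} of the line.

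Suppose for a moment that $\Gamma\subset SL(3,\BC)$ and $R(w)=1$. A two-fold generator has $R(a)\le1$, so $R(w+f_a)=R(a)+1-h_a$ is an integer strictly between $0$ and $2$. The lines then stay in the junior simplex $R=1$. At the corners they run in the directions used in \cite{cr,sarkar}.

Returning to the general case, let $p$ be any non-zero point of $\sigma\cap N$. Choose $i$ to minimise $\tau=p_i/w_i$ among the indices with $w_i>0$. Then $p-\tau w$ lies in $\sigma\cap\pi_i(N)$, so that
\begin{equation}
p=\tau w+\sum_{a\in H_i}\alpha_a\,a,\qquad \tau\ge0,\quad\alpha_a\in\BZ_{\ge0}.
\label{exp}
\end{equation}
It follows that $p-\sum\alpha_af_a=(\tau+\sum\alpha_ah_a)\,w$. The left side is a lattice vector, and the coefficient on the right is positive. As $w$ is primitive, we conclude that
\begin{equation}
\tau+\sum_a\alpha_ah_a\in\{1,2,3,\ldots\}. \label{int}
\end{equation}
This proves the following statement, on which the rest of the section depends.

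\begin{result}
Every non-zero point of $\sigma\cap N$ can be written as
\begin{equation}
p=w+\gamma w+\sum_{a\in H_i}\alpha_af_a \label{dec}
\end{equation}
for some $i$, with non-negative integers $\gamma$ and $\alpha_a$.
\end{result}

In particular, $w$ minimises the R-charge if and only if none of its neighbours has a smaller one. Taking $w$ to be a corner, we see that any one of the three corner fractions decides whether a type 0 orbifold of $\BC^3$ has a chiral tachyon.

\subsection{The Most Relevant Tachyon}

Among all the lines from $w$, choose the one that leaves $\sigma$ at the smallest R-charge,
\begin{equation}
\rho=\min_a R(a)/h_a .
\end{equation}
Equations (\ref{exp}) and (\ref{int}) give, for every non-zero $p\in\sigma\cap N$,
\begin{equation}
R(p)\ge \tau R(w)+\rho\sum_a\alpha_ah_a\ge\min\{R(w),\rho\}.
\end{equation}
Let $R_*$ be the smallest R-charge of such a point. If $\rho\ge R(w)$, then $R(w)=R_*$ and we stop. Otherwise $\rho\le R_*$, and we move to the end $w'$ of the chosen line. For $k=\lfloor1/h_a\rfloor\ge1$ we have $kh_a>k/(k+1)\ge\frac12$. Hence
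\begin{equation}
R(w')=(1-kh_a)R(w)+kh_a\rho<\tfrac12\left(R(w)+R_*\right).
\end{equation}
Each move more than halves the gap $R(w)-R_*$. At a corner this gap is less than $1$, and it is always a multiple of $1/n$. We obtain:

\begin{result}
From any corner, this rule reaches a point of smallest R-charge after at most $\lceil\log_2n\rceil$ Hirzebruch-Jung lines. If the type 0 orbifold has chiral tachyons, that point is a most relevant one.
\end{result}

As an example, let $\BZ_{143}$ act with weights $(11,13,17)$. We multiply all coordinates by $143$, so that the lattice consists of the points
\begin{equation}
(11\alpha,\,13\beta,\,z),\qquad z\equiv-22\alpha+39\beta \pmod{143}.
\end{equation}
Two lines leave $e_3=(0,0,143)$, in the directions $(11,0,-22)$ and $(0,13,-104)$. The rule selects the second, and then makes one more move:
\begin{equation}
(0,0,143)\to(0,13,39)\to(11,13,17).
\end{equation}
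At the last point, the three fractions and the neighbours other than the corners are
\begin{equation}
\begin{array}{ll}
{[4,3]}: & (0,13,39),\ (0,52,13),\\
{[3,2,2,2,2,2]}: & (11k,\,0,\,143-22k),\quad k=6,\ldots,1,\\
{[2,2,4,2]}: & (11,104,4),\ (22,65,8),\ (33,26,12),\ (88,13,6).
\end{array}
\end{equation}
All of these have coordinate sum greater than $41$, so $(11,13,17)$ is the most relevant tachyon.

This tachyon lies on no line from a corner. Its three coordinate projections are primitive, and none is a generator:
\begin{equation}
\begin{gathered}
(11,13)=(11,0)+(0,13),\qquad (13,17)=(13,6)+(0,11),\\
(11,17)=(11,4)+(0,13).
\end{gathered}
\end{equation}
The lines drawn in \cite{sarkar} therefore do not suffice in general.

\subsection{The Endpoint in Type 0}

Now let $w$ be a vertex of $K_0$. By (\ref{dec}), the cone of directions pointing from $w$ into $K_0$ is generated by $w$ and the vectors $f_a$. The edges at $w$ are the extreme rays of this cone.

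This gives a knock-out rule. Among the distinct vectors $f_a$, discard each one that is a non-negative real combination of $w$ and the others. The $f_a$ are primitive, so no two point in the same direction. The survivors are therefore exactly the extreme rays other than the unbounded ray along $w$. The other vertex of such an edge is the last lattice point of the ray in $\sigma$, which is the end of the line.

The bounded edges of a polyhedron connect all its vertices. Using (\ref{vert}), we have shown:

\begin{result}
The bounded edges of $K_0$ at any vertex are precisely the Hirzebruch-Jung lines that survive the knock-out. Starting at a corner and repeating the rule at the end of every surviving line produces all vertices and bounded edges of $K_0$. For $d=3$, this determines the stable phases from at most $3(\log_2n+2)^2$ continued fractions, belonging to orbifolds of $\BC^2$ of order at most $n$.
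\end{result}

Consider $\BZ_{13}$ with weights $(1,2,5)$, studied in \cite{mnp,sarkar,mn}, and multiply coordinates by $13$. The tachyons are $T_1=(1,2,5)$, $T_3=(3,6,2)$ and $T_8=(8,3,1)$. The fraction $[7,2]$ at $e_3$ gives the neighbours $e_2$, $T_1$, $X_7=(7,1,9)$ and $e_1$. The line to $X_7$ is knocked out, since
\begin{equation}
2(X_7-e_3)=(T_1-e_3)+(e_1-e_3)+e_3 .
\end{equation}
At $T_1$ only the lines to the corners survive, as one sees from
\begin{equation}
5T_3=2T_1+e_1+2e_2,\qquad 5T_8=T_1+3e_1+e_2 .
\end{equation}
There are three decay products, of orders $1$, $2$ and $5$, in agreement with \cite{mn}. The tachyon $T_8$, which could not be followed in \cite{sarkar}, ends as a marginal operator of the last one.

\subsection{The Endpoint in Type II}

The GSO projection may remove points that we have passed through, but we can still use them for the construction. Let $\psi$ be a linear function that is positive on $\sigma\setminus\{0\}$, and let $w$ minimise it on the non-zero points of $\sigma\cap N$. Then $\psi(f_a)\ge0$ for every line from $w$.

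If $w$ is odd, it also minimises $\psi$ on the odd points. Suppose that $w$ is even, and expand an odd point $p$ as in (\ref{dec}). Some $f_a$ with $\alpha_a\ge1$ must be odd. The neighbour $w+f_a$ is then odd, and
\begin{equation}
\psi(w+f_a)\le\psi(p).
\end{equation}
So the minimum over odd points is attained at a neighbour of $w$.

We can apply this to $\psi=R$. Moreover, every vertex of $K_{II}$ is the unique minimum of some such $\psi$, and $w$ can be chosen to be a vertex of $K_0$. This settles the type II question raised in \cite{sarkar}.

\begin{result}
An allowed type II point of smallest R-charge is either the point found in Result 2 or one of its neighbours. Every vertex of $K_{II}$ is an odd vertex of $K_0$ or an odd neighbour of an even vertex of $K_0$. Hence $K_{II}$ is the convex hull of these points plus $\sigma$, and it is determined by the same continued fractions as $K_0$.
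\end{result}

In the $\BZ_{13}$ example $T_1$ is even, and its only odd tachyonic neighbour is $T_3$. The type II decay products have orders $3$, $6$ and $2$.

\section{The Chiral Ring and the Coulomb Branch}

For $d=3$, the faces of $K_0$ determine all the generators of the chiral ring. This fact is known \cite{bgs}, and we recall the argument because it also counts the D-brane charges.

Triangulate the compact faces using all their lattice points. Each triangle spans, with the origin, a tetrahedron containing no other lattice points. By White's theorem \cite{white}, the cone over such a triangle is a $\BZ_k$ orbifold with weights $(1,b,-b)$, where $\gcd(b,k)=1$. Its $k-1$ twist fields are interior to the cone, and have R-charges $1+j/k$ with respect to it.

This R-charge is the linear function that equals $1$ on the face, so it is at least $1$ on all of $K_0$. A point at which it is less than $2$ cannot be a sum of two allowed points. Thus these twist fields and the lattice points of the faces are generators of the original ring. Conversely, a generator of the original ring is a generator of any cone that contains it, so there are no others.

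Let $I$ be the number of lattice points on the compact faces that are interior to $\sigma$. Let $B$ be the number on the boundary of $\sigma$, excluding the corners. By Euler's formula there are $2I+B+1$ triangles. If $r$ is the number of twisted generators, then
\begin{equation}
r=I+B+\sum(k-1),\qquad \chi=\sum k=r+I+1 .
\end{equation}
The number of D-brane charges of a toric phase is the total order of its cones. The number that leave the Higgs branch in type 0 is therefore
\begin{equation}
\mathcal N=n-\chi=n-r-1-I .
\end{equation}
For $\BC^2/\BZ_n\times\BC$ we have $I=0$, and recover the count $n-r-1$ of \cite{mm,sarkar}. In the $\BZ_{13}$ example, $r=4$ and $I=3$, so $\mathcal N=5$. In type II the number is again $n-\chi$, with $\chi$ given by (\ref{chi}) and Result 4.

Section 3 used $d=3$ only to obtain the sets $H_i$. For $d=4$ these are generators of orbifolds of $\BC^3$ (with any reflections removed by rescaling the axes), which we have just found. The construction therefore extends to all abelian orbifolds of $\BC^4$.

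\section{The Size of a Stepwise Decay}

We now ask how far one gets by condensing a single tachyon at a time. We will answer this for almost all orbifolds of large order.

\subsection{Decay Trees}

Fix $d\ge3$. Let $\cL$ be the set of lattices of section 2.1 with $n\le X$, and put $\lambda=\log X$. By \emph{almost all} we mean all but $o(X^d)$ members of $\cL$, as $X\to\infty$. The isolated cyclic orbifolds alone number $\sum_{n\le X}\varphi(n)^{d-1}$, which is at least a constant times $X^d$. Our statements thus hold for a proportion tending to one of those as well.

We call a primitive $w\in N$ with all $|w_j|<1$ \emph{thin} if the box
\begin{equation}
\mathcal B(w)=\{q:\ |q_j|\le|w_j|/3\ \mbox{ for all } j\}
\end{equation}
contains at most $\lambda^3$ points of $N$. Every vertex of $K$ other than a corner is thin. Indeed, for a lattice point $q\in\mathcal B(w)$ both $w\pm2q$ are allowed, which forces $q=0$. (Compare the relation between vertices and relative minima in \cite{byk}.) In particular, the most relevant tachyon of any ring is thin in either theory, provided that we break ties in favour of a vertex. We always do so.

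A \emph{decay tree} is obtained by replacing an orbifold by its daughters at a thin vector, and repeating this in the daughters. The choices are arbitrary. We require only that the leaves have no allowed chiral tachyon. Put
\begin{equation}
\theta_d=\frac{\log d}{\log\frac{d}{d-1}},\qquad
\theta_3=2.709\ldots,\quad\theta_4=4.818\ldots
\end{equation}

\begin{result}
Fix $\delta>0$. For almost all orbifolds, every decay tree, in type 0 or type II, has at least $(\log X)^{\theta_d-\delta}$ leaves. The exponent $\theta_d$ cannot be increased. For every type 0 orbifold with $n\ge3$, always condensing the most relevant tachyon among all the rings gives $O((\log n)^{\theta_d})$ leaves.
\end{result}

The upper bound is Barvinok's argument \cite{barv}. By Minkowski's theorem, the chosen tachyon has $\sum|w_j|\le(d!/n)^{1/d}$. Equation (\ref{daughter}) gives
\begin{equation}
\log\frac{n_i}{d!}\le\frac{d-1}{d}\,\log\frac{n}{d!}.
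\end{equation}
After $\lceil\log\log n/\log\frac d{d-1}\rceil$ generations there are at most $d(\log n)^{\theta_d}$ orbifolds, each either a leaf or of order at most $e\,d!$. Each of the latter gives at most $e\,d!$ leaves, because condensing a tachyon lowers the total order.

For the lower bound, the difficulty is that the descendants of a typical orbifold might be very special, and so decay quickly. We exclude this by counting backwards, from daughters to parents. In sections 5.2 and 5.3, the constants $C$ and those in $O(\cdot)$ depend only on $d$.

\subsection{Counting Parents}

For a set $S$ of lattices, define
\begin{equation}
\mu(S)=\sum_{N\in S}n(N)^{-d}.
\end{equation}
A subset $S\subset\cL$ has at most $X^d\mu(S)$ members.

Any lattice $N\supset\BZ^d$ is specified by three data. The first is its section $N_0=N\cap\{x_d=0\}$, of some index $g$ over $\BZ^{d-1}$. The second is the integer $k$ for which $x_d(N)=\frac1k\BZ$. The third is a generator $(y,1/k)$ with $y\in\frac1kN_0/N_0$, for which there are $k^{d-1}$ choices. The index is $n=gk$.

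By induction on $d$, at most $Y^{d-1}$ lattices have a given $k$ and index at most $Y$, and at most $Y^d$ have index at most $Y$. Applying the latter bound to $N_0$ and summing over dyadic ranges of $g$, we find
\begin{equation}
\mu\{N:\ k\mbox{ given},\ g>Y\}\le\frac{C}{kY},\qquad \mu(\cL)\le C\lambda .
\label{tail}
\end{equation}

Now suppose that $N'$, of order $n'$, is the $i$th daughter of $N\in\cL$ at $w$. Let $t_j$ be the power of $2$ with $t_j\le|w_j|<2t_j$, with $t_j=0$ if $w_j=0$. The \emph{pattern} of this step consists of $i$, the signs of the $w_j$ and the numbers $t_j$. Since non-zero $|w_j|$ lie between $1/X$ and $1$, there are $O(\lambda^d)$ patterns.

Given $N'$ and the pattern, the parent is determined by the corner that was replaced. In the coordinates of the daughter, this is the point $v\in N'$ with $v_i=1/|w_i|$ and $v_j=-|w_j|/|w_i|$. It lies in the box
\begin{equation}
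0\le v_i\le\frac1{t_i},\qquad -\frac{2t_j}{t_i}\le v_j\le0\quad(j\ne i).
\label{box}
\end{equation}

Assume that at least one parent of this pattern exists with $w$ thin. A vector with daughter coordinates $|y_i|\le\frac16$ and $|y_j|\le t_j/6$ for $j\neq i$ lies in $\mathcal B(w)$ for that parent. Hence any cell with these side lengths contains at most $\lambda^3$ points of $N'$. The box (\ref{box}) is covered by at most $(12/t_i)^d$ such cells, and each parent has order greater than $n'/(2t_i)$. The parents of this pattern therefore have total measure at most $24^d\lambda^3n'^{-d}$. Summing over patterns gives
\begin{equation}
\mu\{N\in\cL:\ N\mbox{ has a daughter in $S$ at a thin vector}\}\le C\lambda^{d+3}\mu(S).
\label{parents}
\end{equation}
Going back one generation thus costs only a power of $\log X$.

\subsection{Degenerate Orbifolds}

We will use Khinchin's flatness theorem \cite{kl}. It states that if the interior of a convex body in $\BR^d$ misses a translate of a lattice, then some non-zero vector of the dual lattice varies by at most $C$ over the body.

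For $0<\eta<1$, call $N\in\cL$ \emph{degenerate} if at least one of the following holds.
\begin{enumerate}
\item[(a)] Its section by some coordinate hyperplane has index greater than $1/\eta$.
\item[(b)] It contains a primitive $w$ with all $0<|w_j|<1$ and $n\prod_j|w_j|<\eta$.
\item[(c)] Its order exceeds $1/\eta$, and some coset of $2N$ misses the interior of the simplex $\{x\in\sigma:R(x)\le1\}$.
\end{enumerate}
Condition (c) holds for every leaf of order greater than $1/\eta$, in either theory, since we may take the coset of a corner.

By (\ref{tail}), summed over $k\le X$, the lattices satisfying (a) have measure $O(\eta\lambda)$.

For (b), take the daughter $N'$ for which $|w_i|$ is smallest. All sides of the box (\ref{box}) are then at least $1$. A half-open unit cube contains $n'$ points of $N'$, so the number of points in the box is at most
\begin{equation}
C\,n'\,t_i^{-d}\prod_{j\neq i}t_j\ \le\ C\,t_i^{-d}\,n\prod_j|w_j|\ <\ C\eta\,t_i^{-d}.
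\end{equation}
For a given daughter and pattern, these parents have measure $O(\eta\,n'^{-d})$. Summing over patterns and daughters gives $O(\eta\lambda^{d+1})$.

For (c), apply the flatness theorem to $2N$. It gives a non-zero vector $m$ of the dual lattice $N^*\subset\BZ^d$ with all $|m_j|\le C$. There are boundedly many such integer vectors. For each of them, a change of basis in $GL(d,\BZ)$ brings $m$ to the form $(0,\ldots,0,c)$ with $c$ positive and bounded. In the description of section 5.2 this forces $k\mid c$, and hence $g>1/(c\eta)$. By (\ref{tail}), the measure is $O(\eta)$.

Altogether,
\begin{equation}
\mu\{N\in\cL:\ N\mbox{ is degenerate}\}\le C\eta\lambda^{d+1}.
\label{deg}
\end{equation}

\subsection{The Lower Bound}

Fix $s$ with $1\le s<\theta_d$ and $s>\theta_d-\delta$. Choose $A\ge1$ with $2\left(\frac A{A+1}\right)^s\ge\frac32$, and put
\begin{equation}
\kappa=\min\left\{\frac32,\ d\Big(\frac{d-1}d\Big)^s\right\}>1,\qquad
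J=\left\lceil\frac{s\log(2\lambda)}{\log\kappa}\right\rceil,\qquad
\eta=\lambda^{-(d+4)(J+2)} .
\end{equation}
Then $\ell=\log(1/\eta)$ is $O((\log\lambda)^2)$, with a constant depending on $s$. We take $X$ large enough that $\ell\le\lambda$.

Consider the orbifolds that have a degenerate descendant within $J$ generations, for any choice of thin vectors. By (\ref{parents}) and (\ref{deg}), their measure is at most
\begin{equation}
\sum_{j=0}^J(C\lambda^{d+3})^j\,C\eta\lambda^{d+1}=O(1/\lambda).
\end{equation}
We discard them, together with the orbifolds of order less than $\sqrt X$. This removes $o(X^d)$ members of $\cL$.

Take any decay tree of a remaining orbifold. Cut each branch at the first node that has depth $J$ or satisfies $\log n\le A\ell$. To a node of order $n$, assign the weight
\begin{equation}
\Phi=(\log n+\ell)^s .
\end{equation}
A node before the cut is non-degenerate and has $n>1/\eta$. By (c) it is not a leaf, so it is split at some $w$. There are two cases.

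If no $w_j$ vanishes, then (\ref{daughter}) and the failure of (b) give
\begin{equation}
\sum_{i=1}^d(\log n_i+\ell)\ge(d-1)(\log n+\ell).
\end{equation}
By convexity, the weights of the daughters add up to at least $d\left(\frac{d-1}d\right)^s\Phi$.

If some $w_j$ vanishes, then $w$ lies in a section of index at most $1/\eta$, by the failure of (a). Its non-zero coordinates are therefore at least $\eta$ in absolute value. There are at least two of them, since the corners are primitive. Each gives a daughter with
\begin{equation}
\log n_i+\ell\ge\log n\ge\frac A{A+1}(\log n+\ell),
\end{equation}
and the weights add up to at least $\frac32\Phi$.

In both cases the weight is multiplied by at least $\kappa$. Induction down the tree gives
\begin{equation}
\sum_{\rm cut\ nodes}\kappa^{-{\rm depth}}\,\Phi\ \ge\ \Phi({\rm root})\ \ge\ (\lambda/2)^s .
\end{equation}
A cut node with $\log n\le A\ell$ contributes at most $((A+1)\ell)^s$. One of depth $J$ contributes at most $\kappa^{-J}(2\lambda)^s\le1$. The number of cut nodes, and hence of leaves, is therefore at least
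\begin{equation}
\left(\frac{\lambda}{2(A+1)\ell}\right)^s\ \ge\ \lambda^{\theta_d-\delta}
\end{equation}
for large $X$. This completes the proof of Result 5.

The proof also applies to Barvinok's recursion with a shortest vector in the maximum norm, since that vector is thin. His exponent is thus attained by that recursion on almost all cones. We make no claim about decompositions obtained in other ways.

\subsection{Comparison with the Stable Phase}

We return to $d=3$. We first show that almost all orbifolds satisfy, in either theory,
\begin{equation}
\chi\le\lambda^{2+\delta}. \label{chibound}
\end{equation}

Let $t_1,t_2,t_3$ be powers of $2$ between $1/(2X)$ and $1$, and put $T=Xt_1t_2t_3$. Call the box $\prod_j(0,t_j)$ \emph{empty} if it misses some coset of $2N$. A point $x\in\sigma\setminus K$ lies in the unit cube, and no allowed point $p$ has $p_j\le x_j$ for all $j$. So the box with $t_j\le x_j<2t_j$ is empty. The points of the cube with some $x_j<1/X$ have volume at most $3/X$. Equation (\ref{chi}) now gives
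\begin{equation}
\chi\le18+6\sum_{\rm empty\ boxes}T . \label{sumT}
\end{equation}

If a box is empty, the flatness theorem gives a non-zero $m\in N^*$ with $|m_j|\le C/t_j$. We count the lattices for which this can happen. If $m$ is along the $j$th axis, the integer $k$ of section 5.2 for that axis is at most $C/t_j$, which allows $O(X^2/t_j)$ lattices. Otherwise we change basis as in case (c). Each pair $(m,k)$ with $k$ dividing all the $m_j$ allows at most $X^2$ lattices. Since $m$ has at least two non-zero entries, the number of these pairs is $O(\sum_k k^{-2}/t_1t_2t_3)$. A given box is thus empty for $O(X^3/T)$ lattices.

Each value of $T$ belongs to $O(\lambda^2)$ boxes, and these values form a geometric progression. We split (\ref{sumT}) into three ranges.
\begin{itemize}
\item The boxes with $T\le1$ contribute $O(\lambda^2)$ for every lattice.
\item Only $O(X^3/\lambda)$ lattices have an empty box with $T>\lambda^3$.
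\item There are $O(\lambda^2\log\lambda)$ other boxes. Their contribution, summed over all lattices, is $O(X^3\lambda^2\log\lambda)$.
\end{itemize}
Markov's inequality, applied to the last range, proves (\ref{chibound}).

Now take $\delta<\frac13$, and an orbifold that satisfies both (\ref{chibound}) and the lower bound of Result 5. Suppose that some sequence of weighted blow-ups ends in a stable phase. Each centre $w$ is then an allowed point on a compact face of $K$. In any cone that it subdivides, its coordinates have sum at most $1$ and at least two are non-zero. They are therefore all less than $1$.

For a lattice point $q\in\mathcal B(w)$, defined in these coordinates, the points $w\pm2q$ are allowed and have midpoint $w$. Both must lie on the same face as $w$. A compact face contains at most $\chi+2$ lattice points, as one sees by triangulating. For large $X$ this is at most $\lambda^3$, so $w$ is thin.

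The cones occurring in the sequence thus form a decay tree. It has at least $\lambda^{\theta_3-\delta}$ leaves by Result 5, and at most $\chi\le\lambda^{2+\delta}$ leaves because it ends in a stable phase. This is a contradiction, and we have proved:

\begin{result}
For almost all abelian orbifolds of $\BC^3$, in type 0 and in type II, no sequence of toric weighted blow-ups ends in a stable phase, however its centres are chosen. The sequence of most relevant chiral tachyons ends in a phase whose total order is at least $(\log X)^{0.7}\,\chi$.
\end{result}

The second sentence follows from Result 5 and (\ref{chibound}) with $\delta$ small, since $\theta_3-2>0.7$. The agreement between the two endpoints found in \cite{mn} for $\BZ_{13}$ is therefore exceptional. For almost all orbifolds, the flow must pass through flips or blow-downs.

\section{Conclusions}

We have shown that orbifolds of $\BC^2$ determine the chiral decay of every abelian orbifold of $\BC^3$, once Hirzebruch-Jung lines are drawn from all the points reached. This gives the most relevant tachyon, the stable phases and the number of charges leaving the Higgs branch, with or without the GSO projection. We have also shown that condensing one tachyon at a time almost never gives this endpoint.

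Our results are theorems about toric data. Their physical reading assumes, as in the earlier work, that the decay is described by the GLSM flow in one chiral ring. A decay product can still have tachyons in another ring \cite{mnp}, and the construction can then be applied to it again.

Several questions remain. We do not know whether the bound $\lceil\log_2n\rceil$ on the number of lines is of the right order. The exponent $\theta_d$ is exact when all type 0 rings compete, but for the sequence confined to one ring we have proved only the lower bound. Finally, Craw and Reid also single out a particular resolution, the $\Gamma$-Hilbert scheme. Our construction leaves the marginal blow-ups free, and it would be interesting to know whether the same lines select a preferred one.

\end{document}
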